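\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{A spectral gap for the Bochner technique}
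\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wink's theorem that, for $n \geq 6$, closed orientable
manifolds with $\left(\ceil{\frac{n}{2}}+\varepsilon\right)$-positive curvature
operator are real homology spheres. The proof shows that
$\varepsilon=\frac{1}{40}$ works in every dimension. We also give a short proof
of his result for $4$-positive curvature operators in dimension six.
\end{abstract}

\maketitle

\section*{Introduction}

The use of harmonic forms to bound Betti numbers in terms of curvature goes back
to Bochner \cite{Boc46}. By work of Berger \cite{Ber61} and D.~Meyer
\cite{Mey71}, a closed orientable manifold with positive curvature operator has
the real homology of a sphere. Petersen--Wink \cite{PW21} reached this
conclusion for $\ceil{\frac{n}{2}}$-positive curvature operators. Recently Wink
\cite{Win26} showed that for $n \geq 6$ the threshold $\ceil{\frac{n}{2}}$ can
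be raised by some $\varepsilon(n)>0$. This note gives a simpler proof of his
theorem, with a constant that does not depend on $n$. All manifolds are assumed
to be connected.

\begin{maintheorem}\label{ThmA}
A closed orientable Riemannian manifold of dimension $n \geq 6$ whose curvature
operator is $\left(\ceil{\frac{n}{2}}+\frac{1}{40}\right)$-positive is a real
homology sphere.
\end{maintheorem}

Here, if $\lambda_1 \leq \ldots \leq \lambda_{\binom{n}{2}}$ are the eigenvalues
of the curvature operator $\mathcal{R}$, we write
\begin{align*}
s_k(\mathcal{R})=\lambda_1+\ldots+\lambda_{\floor{k}}
+(k-\floor{k})\lambda_{\floor{k}+1},
\end{align*}
and \emph{$k$-positive} and \emph{$k$-nonnegative} mean $s_k(\mathcal{R})>0$ and
$s_k(\mathcal{R}) \geq 0$, respectively.

We also reprove the stronger six-dimensional statement
\cite[Theorem C]{Win26}.

\begin{maintheorem}\label{ThmB}
A closed orientable Riemannian $6$-manifold whose curvature operator is
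$4$-positive is a real homology sphere.
\end{maintheorem}

Both theorems are deduced from a result for individual Betti numbers, which
contains \cite[Theorems B, D and E]{Win26}.

\begin{maintheorem}\label{ThmC}
Let $(M,g)$ be a closed Riemannian $n$-manifold. Suppose that either
\begin{align*}
3 \leq p \leq \tfrac{n}{2} \ \text{ and } \ k=n-p+\tfrac{1}{40},
\qquad \text{or} \qquad n=6, \ p=3 \ \text{ and } \ k=\tfrac{9}{2}.
\end{align*}
\begin{enumerate}
\item If $s_k(\mathcal{R})>0$, then $b_p(M)=b_{n-p}(M)=0$.
\item If $s_k(\mathcal{R}) \geq 0$, then every harmonic $p$-form is parallel.
\item If $s_k(\mathcal{R}) \geq k\kappa$ with $\kappa \leq 0$, and
$\diam(M) \leq D$, then
\begin{align*}
b_p(M) \leq \binom{n}{p}
\exp\left(C(n,\kappa D^2)\sqrt{-\kappa D^2 p(n-p)}\right).
\end{align*}
\end{enumerate}
\end{maintheorem}

We keep the framework of \cite{Win26}. For a $p$-form $\omega$, the curvature
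term in the Bochner formula is $\tr(\mathcal{R}\A_{\omega})$, where the
\emph{action operator} $\A_{\omega}$ is the quadratic form
$Y \mapsto |Y\omega|^2$ on $\mathfrak{so}(n)$. Adapting a trick of Thorpe
\cite{Tho72}, Wink observed that adding a $4$-form to $\A_{\omega}$ does not
affect this trace. For $|\omega|=1$ the eigenvalues of $\A_{\omega}$ lie in
$[0,p]$ by \cite{PW21}. The problem is to find a $4$-form that pushes the
largest eigenvalue below $p$ and creates no negative one.

In \cite{Win26} this is done by classifying the forms for which the eigenvalue
$p$ occurs, diagonalizing their action operators, and perturbing off their
$O(n)$-orbit. A further stability estimate gives the explicit bound
$p-\frac{1}{128p^2}$.

Our argument needs no classification, no normal form and no compactness. Let $L$
be a unit eigenvector for the largest eigenvalue $\mu_1$ of $\A_{\omega}$. We
prove that $\mu_1$ is separated from the rest of the spectrum when it is close
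to $p \geq 3$. This gap implies $|[L,Y]| \leq 10|Y\omega|$ for all $Y$. The
commutator is exactly what has to be controlled in order to subtract a multiple
of the $4$-form $L \wedge L$ from $\A_{\omega}$, and doing so gives the bound
$p-\frac{1}{40}$. On Wink's extremal forms $L$ is the K\"ahler bivector, and
the correction he uses there is a multiple of the same $4$-form.

For $3$-forms in dimension six, Wink obtains the optimal bound $2$ from a normal
form built on Hitchin's work \cite{Hit00}, followed by a case analysis. We use
the isomorphism $\mathfrak{so}(6) \cong \mathfrak{su}(4)$ to view the form as a
complex symmetric $4 \times 4$ matrix. The bound then reduces to an application
of Cauchy--Schwarz to the singular values of this matrix. Wink's conjecture that
the bound $2$ holds for all $n$ and $p$ is not settled here.

Sections \ref{SecPrelim} and \ref{SecCurv} collect known material. Theorem
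\ref{ThmA} is proved in Section \ref{SecGap} and Theorem \ref{ThmB} in Section
\ref{SecSix}. These two sections share only Lemma \ref{NormLemma} and the final
passage from linear algebra to Betti numbers. No result of \cite{Win26} is used
without proof.
\vspace{2mm}

\textbf{AI disclosure.} This note was written by an AI model.

\section{Preliminaries}\label{SecPrelim}

Let $(V,g)$ be Euclidean of dimension $n \geq 6$, with orthonormal basis
$e_1,\ldots,e_n$. We regard bivectors as skew-symmetric maps via
$(x \wedge y)z=g(x,z)y-g(y,z)x$. Then $g(Y,Z)=-\frac{1}{2}\tr(YZ)$ and
$g(Y,x \wedge y)=g(Yx,y)$. We write $|Y|$ for the associated norm and $\|Y\|$
for the operator norm on $V$. Note that $|[Y,Z]| \leq 2\|Y\||Z|$.

The Lie algebra $\Lambda^2V=\mathfrak{so}(V)$ acts on $\Lambda^pV^*$ by the
skew-symmetric operators
\begin{align*}
(Y\omega)(x_1,\ldots,x_p)=-\sum_{j=1}^p\omega(x_1,\ldots,Yx_j,\ldots,x_p).
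\end{align*}
An expression such as $YZ\omega$ always means $Y(Z\omega)$. Estimating the $p$
summands separately in the tensor norm gives
\begin{align}\label{SlotEstimate}
|Y\omega| \leq p\|Y\||\omega|.
\end{align}
If $\omega=\sum_I\omega_Ie^I$ in the induced orthonormal basis, then
\begin{align}\label{PlaneEstimate}
|(e_i \wedge e_j)\omega|^2=\sum_{|I \cap \{i,j\}|=1}\omega_I^2 \leq |\omega|^2.
\end{align}

We identify a self-adjoint operator $B$ on $\Lambda^2V$ with its quadratic form
$B[Y]=g(BY,Y)$.

\begin{definition}
A quadratic form $Q$ on $\Lambda^2V$ is a \emph{correction} if
$Q[x \wedge y]=0$ for all $x,y \in V$.
\end{definition}

Corrections are the operators induced by $4$-forms. Indeed, in the standard
orthogonal splitting of $\Sym^2(\Lambda^2V)$ into algebraic curvature operators
and $4$-forms, the first component of a correction has zero sectional curvature
and hence vanishes. Therefore
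\begin{align}\label{Thorpe}
\tr(\mathcal{R}Q)=0
\end{align}
for every correction $Q$ and every algebraic curvature operator $\mathcal{R}$,
including $\mathcal{R}=\id$.

\section{The curvature term of the Lichnerowicz Laplacian}\label{SecCurv}

For $\omega \in \Lambda^pV^*$ let $\A_{\omega}[Y]=|Y\omega|^2$. Summing
\eqref{PlaneEstimate} over $i<j$ gives $\tr\A_{\omega}=p(n-p)|\omega|^2$.
A harmonic form on a Riemannian manifold satisfies the Bochner formula
\begin{align}\label{Bochner}
\Delta\tfrac{1}{2}|\omega|^2=|\nabla\omega|^2+g(\Ric_L(\omega),\omega),
\qquad g(\Ric_L(\omega),\omega)=\tr(\mathcal{R}\A_{\omega}).
\end{align}
This expression for the curvature term is due to Poor \cite{Poo80}, see also
\cite[Lemmas 9.3.3 and 9.4.3]{Pet16}.

The next proposition is the elementary direction of \cite[Theorem 2.7]{Win26}.
The case $Q=0$ is from \cite{PW21}.

\begin{proposition}\label{Reduction}
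Let $1 \leq k \leq n-1$, $c=\frac{p(n-p)}{k}$ and let $\omega$ be a unit
$p$-form. If $0 \leq \A_{\omega}+Q \leq c\id$ for some correction $Q$, then
$\tr(\mathcal{R}\A_{\omega}) \geq c\,s_k(\mathcal{R})$ for every algebraic
curvature operator $\mathcal{R}$.
\end{proposition}
\begin{proof}
Let $\{\Xi_{\alpha}\}$ be an orthonormal eigenbasis of $\mathcal{R}$. Put
$w_{\alpha}=(\A_{\omega}+Q)[\Xi_{\alpha}] \in [0,c]$ and
$\tau=\lambda_{\floor{k}+1}$. By \eqref{Thorpe} we have $\sum w_{\alpha}=ck$ and
\begin{align*}
\tr(\mathcal{R}\A_{\omega})
=ck\tau+\sum_{\alpha}(\lambda_{\alpha}-\tau)w_{\alpha}
\geq ck\tau+c\sum_{\alpha \leq \floor{k}}(\lambda_{\alpha}-\tau)
=c\,s_k(\mathcal{R}). \quad \qedhere
\end{align*}
\end{proof}

\section{The top eigenvector of the action operator}\label{SecGap}

In this section $1 \leq p \leq \frac{n}{2}$ and $\omega$ is a unit $p$-form. Let
$\mu_1 \geq \mu_2$ be the two largest eigenvalues of $\A_{\omega}$, counted with
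multiplicity, and let $L$ be a unit eigenvector for $\mu_1$. Thus $\mu_1>0$ and
\begin{align}\label{Eigenvector}
g(L\omega,Y\omega)=\mu_1\,g(L,Y) \quad \text{for all } Y \in \Lambda^2V.
\end{align}

We first bound the operator norm of $L$. This also gives a quick proof of the
estimate $\mu_1 \leq p$ from \cite[Lemma 2.2]{PW21}.

\begin{lemma}\label{NormLemma}
We have $\|L\|^2 \leq 1/\mu_1$ and $\mu_1 \leq p$. Consequently,
\begin{align}\label{ActionEstimate}
|Y\varphi| \leq \sqrt{p}\,|Y||\varphi| \quad \text{for all }
Y \in \Lambda^2V \text{ and } \varphi \in \Lambda^pV^* \otimes \C.
\end{align}
\end{lemma}
\begin{proof}
Choose orthonormal $x,y$ with $g(Lx,y)=\|L\|$. By \eqref{Eigenvector} and
\eqref{PlaneEstimate},
\begin{align*}
\mu_1\|L\|=g(L\omega,(x \wedge y)\omega) \leq |L\omega|=\sqrt{\mu_1}.
\end{align*}
Now \eqref{SlotEstimate} gives $\sqrt{\mu_1} \leq p\|L\| \leq p/\sqrt{\mu_1}$.
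Since $\omega$ was arbitrary, \eqref{ActionEstimate} follows for real forms, and
hence for complex ones.
\end{proof}

The next lemma provides the spectral gap. The averaging in its proof is a
fourth-moment version of the argument behind Kittaneh's lower bound for the
numerical radius \cite{Kit05}.

\begin{lemma}\label{GapLemma}
We have $3(\mu_1+\mu_2) \leq 4p+4\sqrt{p/\mu_1}$.
\end{lemma}
\begin{proof}
Let $K \perp L$ be a unit eigenvector for $\mu_2$ and put $\sigma=\mu_1+\mu_2$.
On $\Lambda^pV^* \otimes \C$ consider the operator
$T\varphi=L\varphi+iK\varphi$. Its adjoint is $T^*=-\overline{T}$. As $\omega$
is real,
\begin{align*}
|T\omega|^2=|T^*\omega|^2=\sigma \quad \text{and} \quad
|T^2\omega|=|(T^*)^2\omega|.
\end{align*}
The unit bivector $Y_{\theta}=\cos\theta\,L+\sin\theta\,K$ acts as
$\frac{1}{2}(e^{-i\theta}T-e^{i\theta}T^*)$. By \eqref{ActionEstimate},
$|Y_{\theta}Y_{\theta}\omega|^2 \leq p|Y_{\theta}\omega|^2$. Averaging this
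inequality over $\theta \in [0,2\pi]$ yields
\begin{align}\label{FourthMoment}
2|T^2\omega|^2+|(T^*T+TT^*)\omega|^2 \leq 8p\sigma.
\end{align}
The second term is at least $4\sigma^2$, since the inner product of
$(T^*T+TT^*)\omega$ with $\omega$ is $2\sigma$. For the first term, note that
$T^*T-TT^*$ is $-2i$ times the action of $[L,K]$. By Lemma \ref{NormLemma}, its
operator norm is at most
\begin{align*}
2\sqrt{p}\,|[L,K]| \leq 4\sqrt{p}\,\|L\| \leq \delta:=4\sqrt{p/\mu_1}.
\end{align*}
Evaluating $T^*T \geq TT^*-\delta\id$ on $T\omega$ gives
\begin{align*}
|T^2\omega|^2 \geq |T^*T\omega|^2-\delta\sigma \geq \sigma^2-\delta\sigma.
\end{align*}
Thus \eqref{FourthMoment} implies $6\sigma^2-2\delta\sigma \leq 8p\sigma$, that
is, $3\sigma \leq 4p+\delta$.
\end{proof}

In the presence of a gap, an infinitesimal rotation that barely moves $\omega$
barely moves $L$. This is the usual first-order bound for a simple eigenvector,
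and we verify it directly.

\begin{lemma}\label{CommutatorLemma}
Every $Y \in \Lambda^2V$ satisfies $(\mu_1-\mu_2)|[L,Y]| \leq 2p|Y\omega|$.
\end{lemma}
\begin{proof}
Let $W=[L,Y]$. Invariance of the inner product gives $g(L,[Y,W])=|W|^2$ and
$W \perp L$. Using \eqref{Eigenvector} and then $YL\omega=LY\omega-W\omega$, we
find
\begin{align*}
\mu_1|W|^2 & =g(L\omega,YW\omega-WY\omega)
=-g(YL\omega,W\omega)+g(WL\omega,Y\omega) \\
& =|W\omega|^2+g(Y\omega,LW\omega+WL\omega).
\end{align*}
The first term is at most $\mu_2|W|^2$ because $W \perp L$. The second is at
most $2p|W||Y\omega|$ by \eqref{ActionEstimate}.
\end{proof}

We now define the correction. It is the operator induced by the $4$-form
$-\frac{1}{2}L^{\flat} \wedge L^{\flat}$, but we only need the formula below.
A K\"ahler version of this formula appears in \cite[Proposition 4.2]{LRW26}.

\begin{lemma}\label{CorrectionLemma}
The quadratic form $Q_L[Y]=\frac{1}{2}\tr(LYLY)-g(L,Y)^2$ is a correction, and
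\begin{align*}
-\tfrac{1}{4}|[L,Y]|^2 \leq Q_L[Y]+g(L,Y)^2 \leq \|L\|^2|Y|^2.
\end{align*}
\end{lemma}
\begin{proof}
If $Y=x \wedge y=yx^T-xy^T$, then $LY=(Ly)x^T-(Lx)y^T$. Hence
$\tr(LYLY)=2g(Lx,y)^2=2g(L,Y)^2$, so $Q_L$ is a correction.

For general $Y$, the transpose of $LY$ is $YL$. Thus $LY=P+\frac{1}{2}[L,Y]$
with $P$ symmetric, and $\tr(LYLY)=\tr(P^2)-\frac{1}{2}|[L,Y]|^2$. This gives
the lower bound. The upper bound follows from
$\tr(LYLY) \leq \tr((LY)^TLY) \leq 2\|L\|^2|Y|^2$.
\end{proof}

\begin{theorem}\label{MainEstimate}
Let $3 \leq p \leq \frac{n}{2}$. Every unit $p$-form $\omega$ admits a
correction $Q$ with
\begin{align*}
0 \leq \A_{\omega}+Q \leq \left(p-\tfrac{1}{40}\right)\id.
\end{align*}
\end{theorem}
\begin{proof}
If $\mu_1 \leq p-\frac{1}{40}$, take $Q=0$. Otherwise take $Q=\frac{1}{25}Q_L$.
In this case $\sqrt{p/\mu_1}<\frac{101}{100}$, and Lemma \ref{GapLemma} gives
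\begin{align*}
\mu_1-\mu_2=2\mu_1-(\mu_1+\mu_2)
>2p-\frac{1}{20}-\frac{4p}{3}-\frac{101}{75}
>\frac{2p}{3}-\frac{7}{5} \geq \frac{p}{5},
\end{align*}
where the last step uses $p \geq 3$. By Lemma \ref{CommutatorLemma},
$|[L,Z]| \leq 10|Z\omega|$ for all $Z$.

Write $Y=tL+Z$ with $Z \perp L$. Then $\A_{\omega}[Y]=\mu_1t^2+|Z\omega|^2$ and
$[L,Y]=[L,Z]$. The lower bound in Lemma \ref{CorrectionLemma} shows that
\begin{align*}
(\A_{\omega}+Q)[Y] \geq \left(\mu_1-\tfrac{1}{25}\right)t^2+|Z\omega|^2
-\tfrac{1}{100}|[L,Z]|^2 \geq 0.
\end{align*}
The upper bound, together with $\|L\|^2 \leq 1/\mu_1$ and
$\mu_2 \leq \mu_1-\frac{1}{25}$, shows that
\begin{align*}
(\A_{\omega}+Q)[Y]
& \leq \left(\mu_1-\frac{1}{25}\right)t^2+\mu_2|Z|^2+\frac{|Y|^2}{25\mu_1} \\
& \leq \left(\mu_1-\frac{1}{25}\left(1-\frac{1}{\mu_1}\right)\right)|Y|^2.
\end{align*}
Since $\frac{8}{3} \leq \mu_1 \leq p$, this is at most
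$\left(p-\frac{1}{40}\right)|Y|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC} for $k=n-p+\frac{1}{40}$]
Since $p \leq n-p$, we have $\left(p-\frac{1}{40}\right)k \leq p(n-p)$. Theorem
\ref{MainEstimate} and Proposition \ref{Reduction}, applied in each tangent
space, give
\begin{align}\label{Pointwise}
g(\Ric_L(\omega),\omega) \geq \frac{p(n-p)}{k}\,s_k(\mathcal{R})\,|\omega|^2
\end{align}
for all $p$-forms. The Hodge star of a tangent space is an isometry commuting
with the action of $\mathfrak{so}(n)$, so \eqref{Pointwise} also holds for
$(n-p)$-forms. Integrating \eqref{Bochner} over $M$ and using the Hodge theorem
proves (a) and (b).

For (c) we quote the estimate of P.~Li \cite{Li80} and Gallot \cite{Gal81}, see
\cite[Theorem 1.9]{PW21}. It states that the bound in (c) holds on every closed
$n$-manifold with $\diam(M) \leq D$, $\Ric \geq (n-1)\kappa$ and
$g(\Ric_L(\omega),\omega) \geq \kappa p(n-p)|\omega|^2$ for all $p$-forms
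$\omega$. The last condition follows from \eqref{Pointwise}. The Ricci bound
holds because $\Ric \geq s_{n-1}(\mathcal{R})$, $k \leq n-1$, and
$s_k(\mathcal{R})/k$ is nondecreasing in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Theorem \ref{ThmC} gives $b_p(M)=0$ for $p=\floor{\frac{n}{2}} \geq 3$. If
$1 \leq p<\floor{\frac{n}{2}}$, then $n-p \geq \ceil{\frac{n}{2}}+1$, so
$\mathcal{R}$ is $(n-p)$-positive. Lemma \ref{NormLemma} and Proposition
\ref{Reduction} with $Q=0$ give \eqref{Pointwise} with $k=n-p$, and again
$b_p(M)=0$. Poincar\'e duality accounts for the remaining degrees.
\end{proof}

\begin{remark}
For $p=2$ and $\omega=\frac{1}{\sqrt{2}}(e^1 \wedge e^2+e^3 \wedge e^4)$ one has
$\mu_1=\mu_2=2$, so equality holds in Lemma \ref{GapLemma} and there is no gap.
By \cite[Example 5.2]{Win26}, Theorem \ref{MainEstimate} fails for this form.
\end{remark}

\section{Three-forms in dimension six}\label{SecSix}

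Let $n=6$. We use three classical facts.

(i) A half-spin representation is an isomorphism
$\mathfrak{so}(6) \to \mathfrak{su}(4)$. We write it as $Y \mapsto \frac{i}{2}X$,
with $X=X_Y$ a trace-free Hermitian matrix. Then $\tr(X^2)=4|Y|^2$, and
$X^2=|Y|^2\id$ if $Y$ is decomposable.

(ii) As a real representation, $\Lambda^3V^*$ is irreducible and isomorphic to
$\Sym^2\C^4$. (Both complexify to the sum of the modules with highest weights
$(1,1,\pm1)$.) After scaling the isomorphism, a $3$-form $\omega$ corresponds to
a complex symmetric matrix $S$ with $|\omega|^2=\sum_{a,b}|S_{ab}|^2$, and
$Y\omega$ corresponds to $\frac{i}{2}(XS+SX^T)$.

(iii) Every complex symmetric $4 \times 4$ matrix can be written as
$U\diag(\nu_1,\ldots,\nu_4)U^T$ with $U$ unitary and
$\nu_1 \geq \ldots \geq \nu_4 \geq 0$. This is the Takagi factorization
\cite[Corollary 4.4.4]{HJ13}. Wink also uses it, for a $3 \times 3$ Gram matrix,
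in one step of the derivation of his normal form.

The following is \cite[Theorem 5.1]{Win26}.

\begin{theorem}\label{SixEstimate}
Every unit $3$-form $\omega$ on a $6$-dimensional Euclidean vector space admits
a correction $Q$ with $0 \leq \A_{\omega}+Q \leq 2\id$.
\end{theorem}
\begin{proof}
After a unitary change of basis of $\C^4$, we have
$S=\diag(\nu_1,\ldots,\nu_4)$ with $\sum\nu_a^2=1$. Write
$X_{ab}=u_{ab}+iv_{ab}$, so that $u$ is symmetric and $v$ is skew-symmetric.
By (i) and (ii),
\begin{align*}
|Y|^2=\frac{1}{4}\sum_{a,b}\left(u_{ab}^2+v_{ab}^2\right), \qquad
\A_{\omega}[Y]=\frac{1}{4}\sum_{a,b}
\left((\nu_a+\nu_b)^2u_{ab}^2+(\nu_a-\nu_b)^2v_{ab}^2\right).
\end{align*}
If $m_1+\ldots+m_4=1$, then (i) shows that
\begin{align*}
Q[Y]=\sum_a(m_a-\nu_a^2)(X^2)_{aa}
=\frac{1}{2}\sum_{a,b}(m_a+m_b-\nu_a^2-\nu_b^2)\left(u_{ab}^2+v_{ab}^2\right)
\end{align*}
is a correction. Adding the two formulas gives
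\begin{align*}
(\A_{\omega}+Q)[Y]
& =\frac{1}{4}\sum_{a,b}\left(2m_a+2m_b-(\nu_a-\nu_b)^2\right)u_{ab}^2 \\
& \quad +\frac{1}{4}\sum_{a \neq b}
\left(2m_a+2m_b-(\nu_a+\nu_b)^2\right)v_{ab}^2.
\end{align*}
All coefficients in parentheses lie in $[0,2]$ provided that
\begin{align}\label{Weights}
0 \leq m_a \leq \tfrac{1}{2} \ \text{ for all } a \quad \text{and} \quad
(\nu_a+\nu_b)^2 \leq 2m_a+2m_b \ \text{ for } a \neq b.
\end{align}
It remains to find such $m_a$ with sum $1$.

If $\nu_1^2 \leq \frac{1}{2}$, take $m_a=\nu_a^2$. Otherwise write
$\nu_1=\cos\theta$ and $\nu_b=w_b\sin\theta$ for $b \geq 2$, where
$w_2^2+w_3^2+w_4^2=1$ and $\sin^2\theta<\frac{1}{2}$. Take $m_1=\frac{1}{2}$ and
$m_b=\frac{1}{2}w_b^2$. For $a,b \geq 2$, Cauchy--Schwarz gives
\begin{align*}
(\nu_1+\nu_b)^2 \leq 1+w_b^2 \quad \text{and} \quad
(\nu_a+\nu_b)^2 \leq 2\sin^2\theta\,(w_a^2+w_b^2) \leq w_a^2+w_b^2,
\end{align*}
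which is \eqref{Weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC} for $k=\frac{9}{2}$]
Theorem \ref{SixEstimate} and Proposition \ref{Reduction} with $c=2$ give
\eqref{Pointwise}. Since $k \leq n-1$, the rest of the proof in Section
\ref{SecGap} applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
A $4$-positive curvature operator is $\frac{9}{2}$-positive, so $b_3(M)=0$ by
Theorem \ref{ThmC}. It is also $(6-p)$-positive for $p=1,2$, so
$b_1(M)=b_2(M)=0$ as in the proof of Theorem \ref{ThmA}. Poincar\'e duality
gives $b_4(M)=b_5(M)=0$.
\end{proof}

\end{document}
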